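# On the optimality of pulse fishing for age-structured harvesting problems with non-selective gear

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the multicohort Beverton–Holt fishery in continuous time and age, with constant recruitment, non-selective gear and a positive cost of effort. Since the 1970s, pulse fishing has been expected to be optimal in this model. We prove this whenever the value of a fish starts from zero at recruitment. For long horizons and zero or small discount rates, every optimal policy is a finite sum of pulses whose spacing is bounded above and below independently of the horizon. For the undiscounted problem we prove periodicity in two settings. If the value of a cohort is unimodal in age and the cost is small, a train of equal, equidistant pulses is optimal and is a turnpike for the finite horizon problems. For mixtures of monomolecular growth laws, a periodic pulse policy is optimal at every cost level.

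**AMS:** 49N20, 49N25, 49K20, 92D25

## 1 Introduction

Most fishing gear catches young and old fish together. The stock is then described by a transport equation in time and age, and a single scalar control acts on all cohorts. Management is usually based on the corresponding static problem, the choice of the best constant effort. A constant effort, however, keeps killing fish that have not yet grown. This suggests *pulse fishing*: close the fishery, let the stock grow, fish heavily for a short time, and repeat.

The dynamic problem for the model of Beverton and Holt [4] was studied by Clark, Edwards and Friedlaender [6]. They solved it for one cohort and proposed pulse fishing for the multicohort case with non-selective gear. Hannesson [9] found pulses numerically. In Clark's book [5], an analytic solution of the general multicohort problem is regarded as out of reach.

In discrete time, pulse fishing has been analysed by Spulber [15], Tahvonen [17], and Da Rocha, Gutiérrez and Antelo [7]. In continuous time and age, Belyakov and Veliov [3] showed for a related model that periodic effort can beat constant effort, by testing second order conditions numerically. Steinshamn and Golubtsov [16] observed in computations that pulse patterns are sensitive to costs and demand. As far as we know, it has not been proved that the optimal policies of the continuous model with costly effort consist of pulses, or that a periodic policy is optimal.

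The difficulty comes from the cost. If effort is free, each pulse can remove the whole stock, and the problem becomes Faustmann's forest rotation problem (see [5]). If effort is costly, every pulse leaves survivors. The state is then infinite-dimensional, and all pulses interact through a nonconcave functional.

We prove that optimal policies consist of pulses for general growth laws and all costs. We prove periodicity for all costs in a class of concave growth laws. For small costs we prove it in a class that contains the cubic von Bertalanffy law.

The proofs use several known ideas. Continuous fishing is excluded by a second variation, as in the generalized Legendre–Clebsch condition [10]. Long horizons are treated with ground states in the sense of Aubry and Le Daeron [2]; see [11] for a continuous analogue and [18] for measure-turnpike properties. Periodicity for all costs rests on reflections, as in the work of Müller [13] and Giuliani, Lebowitz and Lieb [8]. Our kernel is not reflection positive, since one of its modes has the wrong sign. We remove this mode by reflecting only where the number of fish equals its adjoint variable.

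Section 2 states the problem and the results. Section 3 establishes the pulse structure. Sections 4 and 5 prove the two periodicity theorems. Section 6 specializes them to von Bertalanffy growth, and Section 7 concludes.

## 2 Problem definition and main results

### 2.1 Population dynamics

Let $n(t,a)$ be the density of fish of age $a$, $m(a)$ the natural mortality and $u(t)\ge0$ the effort. The stock is initially unfished, and recruitment is normalized to one:
$$
n_t+n_a=-(m(a)+u(t))\,n,\qquad n(t,0)=1,\qquad n(0,a)=e^{-\int_0^a m}.
$$
A fish of age $a$ has value $w(a)$, so an unfished cohort has value $b(a)=w(a)e^{-\int_0^a m}$. We put $H=b+|b'|$ and assume throughout:

**(A)** $b\in C^1([0,\infty))$, $b'$ is bounded, $b(0)=0$, $b>0$ on $(0,\infty)$, and $C_b:=\int_0^\infty aH(a)\,da<\infty$.

Let $B(a)=\int_0^a b$ and $B_\infty=B(\infty)$. A unit of effort costs $c$, where $0<c<B_\infty$. For $c\ge B_\infty$ fishing is never profitable.

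A *policy* is a nonnegative, locally finite measure $\mu$, which takes the place of $u(t)\,dt$. A *pulse* of size $P$ is an atom of mass $P$. It removes the fraction $1-e^{-P}$ of every cohort. Put
$$S(s,t)=\exp\big(-\mu((s,t])\big).$$
With discount rate $\delta\ge0$, the cohort born at time $s$ yields $-\int e^{-\delta t}b(t-s)\,d_tS(s,t)$. Integrating by parts and summing over cohorts gives the profit of a policy on $[0,T]$:
$$
J(\mu)=\iint_{s<t}e^{-\delta t}(b'-\delta b)(t-s)\,\big(S(s,t)-1\big)\,ds\,dt-c\int e^{-\delta t}d\mu(t). \tag{1}
$$
The dynamic problem is
$$
\max\{J(\mu):\ \mu\text{ a policy on }[0,T]\}. \tag{2}
$$
It has a solution. Indeed, the catch is bounded for fixed $T$, so maximizing sequences have bounded mass, and $J$ is weak-$*$ continuous.

For $\delta=0$ let $V(T)$ be the optimal value. We show in Section 3.2 that $\gamma=\lim V(T)/T$ exists and that
$$
\gamma T\le V(T)\le\gamma T+B_\infty. \tag{3}
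$$
The *rate* of a periodic policy is its undiscounted long-run profit per unit time. It is at most $\gamma$. The static problem has the value
$$
\gamma_{\rm stat}=\max_{u\ge0}\ u\Big(\int_0^\infty b(a)e^{-ua}da-c\Big).
$$

### 2.2 Optimal policies consist of pulses

**Theorem 1.** *There are $T_0,\delta_0,\eta>0$, depending only on $b$ and $c$, with the following property. If $T\ge T_0$ and $0\le\delta\le\delta_0$, every solution of (2) is a finite sum of pulses. Distinct pulses are at least $\eta$ apart, and every subinterval of $[0,T]$ of length $T_0$ contains a pulse. Moreover, $\gamma_{\rm stat}<\gamma$.*

Thus the loss caused by the best constant effort grows linearly in $T$.

**Remark 1.** Some condition at $a=0$ is needed. If $b(a)=e^{-ma}$, the rate is the time average of $1-mN-c(1/N-m)$, where $N$ is the number of fish. A constant effort is then optimal.

### 2.3 Periodic pulse fishing

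Now let $\delta=0$. Denote by $\mu_{\theta,P}$ the policy with a pulse of size $P$ at each point of $\theta\mathbb Z$. By formula (9) below, its rate is
$$
\Gamma(\theta,P)=\frac1\theta\Big[(1-e^{-P})^2\sum_{n\ge1}e^{-(n-1)P}B(n\theta)-cP\Big].
$$

We call $b$ *unimodal* if $b'>0$ on $(0,a^*)$ and $b'<0$ on $(a^*,\infty)$ for some $a^*$. In that case $ab(a)-B(a)$ first increases from $0$ and then decreases to $-B_\infty$. Hence $B(a)/a$ has a unique maximizer $a_F>a^*$, the Faustmann age.

Measures on $\mathbb R$ carry the vague topology.

**Theorem 2.** *Let $b$ be unimodal. For every sufficiently small $c>0$ there are $\theta,P>0$ such that:*

1. *$\mu_{\theta,P}$ has rate $\gamma$, and every periodic policy of rate $\gamma$ is a translate of it.*
2. *For every neighbourhood $\mathcal U$ of the set of these translates there is $K$ such that, for all $T$ and all solutions $\mu_T$ of (2),*
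$$\big|\{t\in[0,T]:\mu_T(t+\cdot)\notin\mathcal U\}\big|\le K.$$

*As $c\to0$, we have $\theta\to a_F$ and $P=\log\big((2B(a_F)-B(2a_F))/c\big)+o(1)$.*

For the last result, let $m>0$ be constant and let
$$
w(a)=\int_{(0,\infty)}(1-e^{-ka})\,d\rho(k),\qquad \rho\ge0,\qquad 0<\int(1+k)\,d\rho<\infty. \tag{4}
$$
These are the nonzero bounded Bernstein functions with $w(0)=0$ and $w'(0)<\infty$; see [14].

**Theorem 3.** *Assume (4). For every $c\in(0,B_\infty)$ there is a periodic policy of rate $\gamma$ that is symmetric under time reversal and consists of finitely many pulses per period. If $\rho$ is a point mass, one pulse per period suffices, so that $\gamma=\max_{\theta,P}\Gamma(\theta,P)$.*

## 3 Analysis for general growth laws

Let $\Pi$ be the set of points of a Poisson process with intensity $\mu$. Then $S(s,t)$ is the probability that $\Pi$ misses $(s,t]$. Let $\tau^-(t)$ and $\tau^+(t)$ be the distances from $t$ to the nearest points of $\Pi$ strictly to the left and right. They are independent and may be infinite. We set $b(\infty)=0$.

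### 3.1 Necessary optimality conditions

Let $\mu$ solve (2), with $\delta\le1$. The derivative of $J$ in the direction of a signed measure $\nu$ is $\int e^{-\delta t}(\varphi(t)-c)\,d\nu(t)$, where
$$
\varphi(t)=-\int_0^\infty\!\!\int_0^\infty e^{-\delta y}(b'-\delta b)(x+y)\,S(t-x,t+y)\,dx\,dy. \tag{5}
$$
By dominated convergence $\varphi$ is continuous. Therefore
$$
\varphi\le c\ \text{ on }[0,T],\qquad \varphi=c\ \text{ on }\operatorname{supp}\mu. \tag{6}
$$

**Lemma 1.** *There are $R_0,\varepsilon_0,M>0$, depending only on $b$ and $c$, such that for all $t\in[0,T]$*
$$
\mu([t-R_0,t+R_0])\ge\varepsilon_0,\qquad \mu([t,t+1])\le M .
$$
*The same $R_0$ and $\varepsilon_0$ serve for all smaller costs.*

*Proof.* With $S\equiv1$, the right side of (5) equals $B_\infty$. Choose $R_0$ with $\int_{R_0}^\infty aH\le(B_\infty-c)/2$. Since $1-e^{-p}\le p$,
$$
B_\infty-\varphi(t)\le\tfrac12(B_\infty-c)+C_b\,\mu([t-R_0,t+R_0]). \tag{7}
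$$
By (6), the lower bound holds with $\varepsilon_0=(B_\infty-c)/(2C_b)$.

For the upper bound, choose $d>0$ with $\int_0^{2d}aH\le c/2$. Suppose that a closed interval of length $d$ has mass $p>0$, and let $t\in\operatorname{supp}\mu$ be a median of this mass. If $x+y>2d$, then $S(t-x,t+y)\le e^{-p/2}$. Hence $c=\varphi(t)\le c/2+C_be^{-p/2}$, which bounds $p$. ∎

**Lemma 2.** *Put $T_0=2R_0+2$. There are $\delta_0,\eta>0$ such that, for $T\ge T_0$ and $\delta\le\delta_0$, distinct points of $\operatorname{supp}\mu$ are at least $\eta$ apart.*

*Proof.* Let $\nu\neq0$ be a signed measure of total mass zero, supported in an interval $I=[t_0,t_0+\eta]\subset[0,T]$ with $\eta\le1$. Then $D(t)=\nu((-\infty,t])$ vanishes outside $I$. The second variation of (1) is
$$
J''[\nu]=\iint_{s<t}e^{-\delta t}(b'-\delta b)(t-s)\,S(s,t)\,\big(D(t)-D(s)\big)^2ds\,dt .
$$
Expanding the square and applying Cauchy–Schwarz to the mixed term gives
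$$
J''[\nu]\ge\int_Ie^{-\delta t}(A_-+A_+)D^2\,dt-e^{-\delta t_0}\,\eta\,\|H\|_\infty\int_ID^2\,dt. \tag{8}
$$
Here, for almost every $t$, the condition $b(0)=0$ yields
$$
\begin{aligned}
A_-(t)&=\int_0^\infty(b'-\delta b)(a)\,S(t-a,t)\,da\ \ge\ \mathbb E\,b(\tau^-(t))-\delta B_\infty,\\
A_+(t)&=\int_0^\infty e^{-\delta a}(b'-\delta b)(a)\,S(t,t+a)\,da=\mathbb E\big[e^{-\delta\tau^+(t)}b(\tau^+(t))\big].
\end{aligned}
$$
Both expectations are nonnegative. Since $T\ge T_0$, one of the points $t\pm(R_0+1)$ lies in $[0,T]$. By Lemma 1, the corresponding $\tau^\pm(t)$ lies in $[1,2R_0+1]$ with probability at least $e^{-M}(1-e^{-\varepsilon_0})$. Thus $A_-+A_+\ge2A_0-\delta B_\infty$, where
$$
2A_0=e^{-M-2R_0-1}(1-e^{-\varepsilon_0})\min_{[1,\,2R_0+1]}b>0 .
$$
Take $\delta_0=\min\{1,A_0/B_\infty\}$ and choose $\eta$ with $\eta\|H\|_\infty<A_0/e$. Then (8) gives $J''[\nu]>0$.

Suppose that two support points are less than $\eta$ apart. Restrict $\mu$ to small disjoint neighbourhoods of them, normalize both restrictions to mass one, and let $\nu$ be the difference. Then $\mu\pm\varepsilon\nu$ are policies for small $\varepsilon$. Optimality gives $J''[\nu]\le0$, a contradiction. ∎

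### 3.2 Ground states and long horizons

From now on $\delta=0$. The cohort born at $s$ yields $\mathbb E\,b(\tau^+(s))$. Integration over $s$ shows that the total catch of a compactly supported policy is
$$
Y(\mu)=\mathbb E\sum_{G}B(|G|)-B_\infty. \tag{9}
$$
The sum runs over the components $G$ of $\mathbb R\setminus\Pi$, including the unbounded ones.

When two policies are concatenated, two unbounded components are replaced by a single component. So the catch falls short of the sum of the separate catches by an amount in $[0,B_\infty]$. Hence $V$ is subadditive and $V-B_\infty$ is superadditive. Fekete's lemma gives (3).

Let $\mu$ be a policy on $\mathbb R$. A *replacement* cuts out a time interval $(s,s']$ and inserts an interval of length $L\ge0$ that carries a finite measure $\nu$. Its *gain* is
$$
\Delta Y-c\,\big(|\nu|-\mu((s,s'])\big)-\gamma\,\big(L-(s'-s)\big).
$$
Here $|\nu|$ is the mass of $\nu$, and $\Delta Y$ is computed from (9), using only the components that are affected. We call $\mu$ a *ground state* if no replacement has positive gain.

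The proofs in Section 3.1 use only compactly supported variations. Therefore (6) and Lemmas 1 and 2 hold for ground states, with $\mathbb R$ in place of $[0,T]$.

The gain has two further properties.

* It is vaguely continuous at every $\mu$ that has no atoms at $s$ and $s'$. Indeed, $\Delta Y$ is the expectation of a bounded, almost surely continuous function of the Poisson process. Atoms at the endpoints can be avoided by enlarging the replaced interval. So the policies that are not ground states form an open set.
* If $\mu$ is altered only at distance more than $R$ from $[s,s']$, the gain changes by at most $4(B_\infty-B(R))$.

For any fixed $M$, the set $\mathcal M$ of policies on $\mathbb R$ with mass at most $M$ on each open unit interval is compact.

**Lemma 3.** *Let $\mathcal K\subset\mathcal M$ be compact and contain no ground state. There is $K$ such that, for all $T$ and all $\mu\in\mathcal M$ supported in $[0,T]$,*
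$$
\big|\{t\in[0,T]:\mu(t+\cdot)\in\mathcal K\}\big|\le K\big(1+\gamma T+B_\infty-J(\mu)\big).
$$

*Proof.* By compactness, there are $\varepsilon,R>0$ such that each element of $\mathcal K$ admits a replacement inside $[-R,R]$ with gain at least $2\varepsilon$. Enlarge $R$ until $4(B_\infty-B(R))\le\varepsilon$.

Among the times $t\in[R,T-R]$ with $\mu(t+\cdot)\in\mathcal K$, choose a maximal $4R$-separated family, with $n$ elements. Perform the $n$ replacements successively. Each gains at least $\varepsilon$. The result is a policy $\mu'$ on some interval $[0,T']$, and (3) gives
$$
B_\infty\ge J(\mu')-\gamma T'\ge J(\mu)-\gamma T+n\varepsilon .
$$
The set in the statement has measure at most $2R+8Rn$, and the claim follows. ∎

**Lemma 4.** *Ground states exist. A periodic policy is a ground state if and only if its rate is $\gamma$.*

*Proof.* If there were no ground state, we could apply Lemma 3 with $\mathcal K=\mathcal M$ to solutions of (2). This would give $T\le K(1+B_\infty)$ for all $T$.

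Suppose that a periodic policy of rate $\gamma$ is not a ground state. Its translates have a compact neighbourhood $\mathcal K$ in a suitable $\mathcal M$ that contains no ground state. Apply Lemma 3 to its restriction to $[0,T]$. The left side is $T-O(1)$ and the right side is $o(T)$, which is impossible.

If the rate is less than $\gamma$, replace many periods by a solution of (2) of the same length. The boundary effects in (9) are bounded, so the gain is positive. ∎

**Proof of Theorem 1.** Lemmas 1 and 2 give the statements on the solutions of (2). They also show that ground states are nonzero and purely atomic. So no constant effort is a ground state, and Lemma 4 gives $\gamma_{\rm stat}<\gamma$. ∎

## 4 Analysis for small costs

Let $b$ be unimodal and $c<\min\{1,B_\infty/2\}$. Constants in this section do not depend on $c$. Put
$$
\gamma_0=B(a_F)/a_F=b(a_F),\qquad \psi(a)=\gamma_0a-B(a).
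$$
The function $\psi$ is nonnegative, vanishes only at $0$ and $a_F$, and tends to infinity. By (9),
$$\Gamma(a_F,\log(1/c))\le\gamma\le\gamma_0,$$
so $\gamma\to\gamma_0$ as $c\to0$.

A ground state has pulses of sizes $P_i$ at increasing times $t_i$, $i\in\mathbb Z$. Write
$$T_i=t_{i+1}-t_i,\qquad q_i=e^{-P_i},\qquad p_i=1-q_i.$$
The events $\{t_i\in\Pi\}$ are independent and have probabilities $p_i$. By Lemma 1, the variables $\tau^\pm(t)$ have exponential tails, uniformly in $t$ and $c$.

Formula (5) now reads
$$
\varphi(t)=e^{-\mu(\{t\})}\,\mathbb E\big[B(\tau^-)+B(\tau^+)-B(\tau^-+\tau^+)\big]. \tag{10}
$$
For $t$ strictly between two consecutive pulses,
$$
\varphi'(t)=\mathbb E\,b(\tau^-)-\mathbb E\,b(\tau^+),\qquad \mathbb E\,b(\tau^-+\tau^+)=\gamma. \tag{11}
$$
The first identity follows from (10). The second holds because neither lengthening nor shortening the interval between the pulses has positive gain.

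**Lemma 5.** *As $c\to0$, $\mathbb E\,\psi(\tau^\pm(t_i))\to0$, uniformly over all ground states and all $i$.*

*Proof.* By time reversal it suffices to treat $d_i=\mathbb E\,\psi(\tau^-(t_i))$. These numbers are uniformly bounded. Fix $i<j$ and put $L=t_j-t_i$.

First make $t_j$ a sure point of $\Pi$. By (10), this increases the catch by $\varphi(t_j)=c$. Next delete $(t_i,t_j]$ and put the sure point at $t_i$. This reduces the catch by
$$
\sum_{l=i}^{j-1}p_l\,\mathbb EB(\tau^-(t_l))+\mathbb EB(\tau^-(t_j))-\mathbb EB(\tau^-(t_i))
=\gamma_0L-\Big(\sum_{l=i}^{j-1}p_ld_l+d_j-d_i\Big).
$$
The equality uses $\mathbb E\tau^-(t_{l+1})=T_l+q_l\,\mathbb E\tau^-(t_l)$.

Finally, replace the sure point by an additional pulse of size $\log(1/c)$ at $t_i$. This changes the catch by at most $cB_\infty$ and costs $c\log(1/c)$.

The three steps together form a replacement, whose gain is not positive. Hence
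$$
d_j+\sum_{l=i}^{j-1}p_ld_l\le d_i+\varepsilon_c\,(1+t_j-t_i), \tag{12}
$$
where $\varepsilon_c=\gamma_0-\gamma+cB_\infty+c\log(1/c)\to0$.

Fix $j$ and an integer $n\ge1$. By Lemma 1 there is $i<j$ with $t_j-t_i\le Cn$ and $\sum_{l=i}^{j-1}p_l\ge n$. By (12), some $l\in[i,j)$ satisfies $d_l\le C(1/n+\varepsilon_c)$. Applying (12) to the pair $l,j$ gives $d_j\le C(1/n+n\varepsilon_c)$. Let $c\to0$ and then $n\to\infty$. ∎

**Lemma 6.** *As $c\to0$, $T_i\to a_F$ and $q_i/c\to1/\psi(2a_F)$, uniformly over all ground states and all $i$.*

*Proof.* We first exclude short intervals. Suppose that there are costs $c\to0$ and ground states with an interval $(t_i,t_{i+1})$ whose length tends to zero. By Lemma 5, along a subsequence the laws of $\tau^-(t)$ and $\tau^+(t)$ converge to laws on $\{0,a_F\}$, uniformly for $t$ in that interval. Let $\alpha$ and $\beta$ be their masses at $a_F$.

From (10) and $\varphi\le c$ we get $\alpha\beta\,\psi(2a_F)\le0$, so $\alpha\beta=0$. The second identity in (11) then gives $\alpha+\beta=1$. By the first identity, $\varphi'$ converges uniformly on the interval to $(\alpha-\beta)\gamma_0=\pm\gamma_0$. This contradicts $\varphi(t_i)=\varphi(t_{i+1})$.

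So for small $c$ all $T_i$ are bounded below by a positive constant. Lemma 5 now shows that $\tau^\pm(t_i)\to a_F$ in probability, uniformly in $i$.

On the event $t_{i+1}\notin\Pi$ we have $\tau^+(t_i)=T_i+\tau^+(t_{i+1})$. Hence its probability $q_{i+1}$ tends to zero. On the complementary event $\tau^+(t_i)=T_i$, so $T_i\to a_F$.

Finally, (6) and (10) give $q_i\kappa_i=c$, where $\kappa_i$ is the expectation in (10) at $t_i$. It converges uniformly to $2B(a_F)-B(2a_F)=\psi(2a_F)>0$. ∎

**Proof of Theorem 2.** Consider two ground states $(T_i,q_i)$ and $(\tilde T_i,\tilde q_i)$ for the same small $c$, each with an arbitrary choice of the pulse labelled $0$. Put
$$\Delta_T=\sup_i|T_i-\tilde T_i|,\qquad\Delta_q=\sup_i|q_i-\tilde q_i|.$$
By (11) and the proof of Lemma 6, both satisfy
$$
b(T_i)=\gamma-E_i,\qquad q_i=c/\kappa_i, \tag{13}
$$
where $E_i=\mathbb E[b(\tau^-+\tau^+)-b(T_i)]$, evaluated in $(t_i,t_{i+1})$.

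Couple the two random sets by using the same uniform random variable for the two pulses labelled $l$. All $q_l$ and $\tilde q_l$ are at most $Cc\le1/2$. So the labels of the nearest selected pulses to the left and right differ with probability at most $4\Delta_q$.

If these labels agree and differ from each other by $n$, the corresponding lengths differ by at most $n\Delta_T$. The variable $n$ has bounded mean. In $E_i$ only the event $n>1$ contributes, and $\mathbb E[n;\,n>1]\le Cc$. Since $b$ and $B$ are bounded and Lipschitz,
$$
|E_i-\tilde E_i|\le C(\Delta_q+c\Delta_T),\qquad|\kappa_i-\tilde\kappa_i|\le C(\Delta_q+\Delta_T).
$$
We have $b'(a_F)<0$, and $\kappa_i$ is bounded away from zero. So (13) and Lemma 6 imply
$$
\Delta_T\le C(\Delta_q+c\Delta_T),\qquad\Delta_q\le Cc\,(\Delta_q+\Delta_T).
$$
For small $c$ this forces $\Delta_T=\Delta_q=0$.

Comparing a ground state with itself, relabelled by one index, shows that it is a translate of some $\mu_{\theta,P}$. Comparing two ground states shows that $\theta$ and $P$ are unique. Assertion 1 now follows from Lemma 4. Assertion 2 follows from (3) and Lemma 3, applied to the complement in $\mathcal M$ of the interior of $\mathcal U$. Lemma 6 gives the asymptotics. ∎

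## 5 Analysis for concave growth laws

Assume (4), and let $W$ be the total mass of $\rho$.

### 5.1 A reflection identity

We parametrize the completed graph of $t\mapsto\mu([0,t])$ by $\sigma$, the sum of elapsed time and accumulated effort. A policy is then described by $v=dt/d\sigma\in[0,1]$, with $v=0$ during a pulse. Conversely, every measurable $v$ with values in $[0,1]$ describes a policy.

For $\lambda\ge m$, the quantity $x_\lambda=\int_0^\infty e^{-\lambda a}S(t-a,t)\,da$ obeys the first of the equations
$$
x_\lambda'=v-\omega_\lambda x_\lambda,\qquad -y_\lambda'=v-\omega_\lambda y_\lambda,\qquad \omega_\lambda=\lambda v+1-v. \tag{14}
$$
The second is its adjoint. We consider only solutions with values in $[0,1/\lambda]$. Note that $\omega_\lambda\ge\min\{1,m\}$.

The number of fish is $x_m$, and the value of the stock is $X=Wx_m-\int x_{m+k}\,d\rho(k)$. On a $\sigma$-interval $I$, the profit minus $\gamma$ times the elapsed time is
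$$
F(I)=\int_I\big[(X-c)(1-v)-\gamma v\big]\,d\sigma .
$$

A *cell* is a compact interval $I$, say $[0,L]$ with $L>0$, together with a control $v$ on it. Extend $v$ evenly and $2L$-periodically. Let $\bar x_\lambda$ be the unique periodic solution of the first equation in (14), and put $\bar y_\lambda(\sigma)=\bar x_\lambda(-\sigma)$.

The pair $(\bar x_\lambda,\bar y_\lambda)$ is the only solution of (14) on $I$ whose two components agree at both endpoints. Indeed, any such pair can be glued to a periodic solution.

Let $g(I)$ be half the value of $F$ over one period of this periodic regime. If $\int_Iv>0$, then $g(I)=(\text{rate}-\gamma)\int_Iv$. Otherwise $g(I)=-cL$. In both cases $g(I)\le0$.

Define the bounded function of the state
$$
\Sigma=X-\frac{Wm}2\,x_m^2+\frac12\int(m+k)\,x_{m+k}^2\,d\rho(k).
$$
We write $[f]_I$ for the increment of $f$ over $I$.

**Lemma 7.** *Let $x_\lambda$ be any solutions on a cell $I$, and put $e_\lambda=x_\lambda-\bar x_\lambda$. Then*
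$$
F(I)+[\Sigma]_I=g(I)-\frac{Wm}2\,[e_m^2]_I+\frac12\int(m+k)\,[e_{m+k}^2]_I\,d\rho(k). \tag{15}
$$
*In particular, $F(I)+[\Sigma]_I\le g(I)$ whenever $e_m=0$.*

*Proof.* We omit the index $\lambda$. From (14),
$$(\bar x\bar y)'=v(\bar y-\bar x),\qquad (e\bar y)'=-ve.$$
Since $\bar x=\bar y$ at the endpoints, these identities give
$$
\int_Ivx+\tfrac12[x^2]_I=Q+\tfrac12[e^2]_I,\qquad Q:=\tfrac12\int_Iv(\bar x+\bar y). \tag{16}
$$
Also by (14),
$$
X(1-v)=-Wm\,vx_m+\int(m+k)\,vx_{m+k}\,d\rho-X'. \tag{17}
$$
Integration of (17) over a full period shows that
$$
g(I)=-WmQ_m+\int(m+k)Q_{m+k}\,d\rho-\int_I\big(c(1-v)+\gamma v\big).
$$
Integration of (17) over $I$, combined with (16), now gives (15). Finally, $e'=-\omega e$ implies $[e^2]_I\le0$. ∎

### 5.2 Existence of an optimal cell

For a cell put $z=\bar x_m-\bar y_m$. We call the cell *primitive* if $z$ has no zero in its interior.

**Lemma 8.** *There are $\zeta>0$ and $0<L_0<L_1$ such that $g(I)\le-\zeta|I|$ for every cell with $|I|\le L_0$ and for every primitive cell with $|I|\ge L_1$.*

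*Proof.* For constant $v\in[0,1]$, the quotient $g(I)/|I|$ is a continuous function of $v$ alone. It is negative by Theorem 1, hence at most some $-\zeta_0<0$.

Changing the initial values in (14) changes $F$ by at most a constant $C_1$ that is independent of the interval and of $v$. Fix $\ell$ with $\zeta_0\ell\ge2C_1+2$. We claim that there is $\varepsilon_1>0$ such that, for all controls and all solutions of (14) on an interval of length $\ell$,
$$
\sup|x_m-y_m|\le\varepsilon_1\quad\Longrightarrow\quad F\le-1. \tag{18}
$$

Otherwise there are controls $v_n$ with $F>-1$ and $\sup|x_m-y_m|\to0$. Along a subsequence, $v_n\rightharpoonup v$ weak-$*$, and $x_m$ and $y_m$ converge uniformly to the same function $x$. This function solves both equations in (14), so it is constant and
$$v\,(1+(1-m)x)=x.$$
The bracket is positive because $0\le x\le1/m$. Hence $v$ is constant.

Let $F_0(v)$ be the value of $F$ for zero initial data. It is weak-$*$ continuous in $v$. We have $F_0(v_n)>-1-C_1$, whereas $F_0(v)\le-\zeta_0\ell+C_1\le-2-C_1$. This contradiction proves (18).

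The periodic function $z$ has a Lipschitz constant that depends only on $m$, and it vanishes at the endpoints of the cell. If $|I|\le L_0$ with $L_0$ small, then $|z|\le\varepsilon_1$ everywhere. Averaging (18) over a long interval gives $g(I)\le-|I|/\ell$.

On a primitive cell $z$ has one sign, and $(\bar x_m+\bar y_m)'=-\omega_mz$. So the integral of $|z|$ over a period is bounded by a constant depending only on $m$. Divide a period into blocks of length $\ell$ and a remainder. By the Lipschitz bound, only boundedly many blocks have $\sup|z|>\varepsilon_1$. The integrand of $F$ is bounded, so (18) gives $g(I)\le-|I|/\ell+C$.

The lemma follows with $\zeta=1/(2\ell)$ and $L_1$ large. ∎

**Lemma 9.** *There is a cell with $g(I)=0$.*

*Proof.* By weak-$*$ compactness, $g(I)/|I|$ attains a maximum over the cells with $L_0\le|I|\le L_1$. Suppose that this maximum is negative. After decreasing $\zeta$, we then have $g(I)\le-\zeta|I|$ for every cell that is primitive or has length at most $L_0$.

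Let $I$ be an arbitrary cell, and cover it by a grid of mesh $L_0$. In each closed grid interval that contains zeros of $z$, mark the first and the last zero. The marked points divide $I$ into finitely many subcells $I_j$. Each has length at most $L_0$ or contains no zero of $z$ in its interior.

The functions $\bar x_m$ and $\bar y_m$ of $I$ agree at the endpoints of $I_j$. By uniqueness, they are also the functions $\bar x_m$ and $\bar y_m$ of the cell $I_j$. Hence each $I_j$ is primitive or has length at most $L_0$. Moreover, the periodic solution of $I$ has $e_m=0$ on $I_j$.

Apply Lemma 7 to this solution, first on $I$ and then on each $I_j$:
$$
g(I)=F(I)+[\Sigma]_I=\sum_j\big(F(I_j)+[\Sigma]_{I_j}\big)\le\sum_jg(I_j)\le-\zeta|I| .
$$

On the other hand, a solution of (2) defines a cell with $|I|\ge T$ and, by (3), $F(I)\ge0$. All increments in (15) are bounded, so $g(I)\ge-C$. For large $T$ this is a contradiction. ∎

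**Proof of Theorem 3.** The cell of Lemma 9 has $\int_Iv>0$. Its even periodic extension is a symmetric periodic policy of rate $\gamma$. By Lemmas 4 and 2, it consists of finitely many pulses per period.

Now let $\rho$ be a point mass at $k$. After rescaling values and costs, we may assume $W=1$. The state is then planar, and we use a comparison of Green's theorem type, as in [12]; see also [1].

Put $\xi=1/x_m$, $r=X/x_m$ and $\xi_0(r)=k(1-r)/r$. Between pulses, in real time,
$$
\dot\xi=-\xi(\xi-m)<0,\qquad \dot r=r\,(\xi_0(r)-\xi).
$$
A pulse increases $\xi$ and leaves $r$ unchanged. Along a periodic pulse policy we have $0<r<k/(m+k)$, because between pulses
$$(k-(m+k)r)/\xi=\dot X=\mathbb E\,b(\tau^-)>0.$$

Call a closed trajectory with finitely many pulses a *cycle*. Over a cycle, the catch is $\int\dot X\,dt$ and the effort is $\int(\xi-m)\,dt$. Hence
$$
\oint\mathcal L\,dt\le0,\qquad \mathcal L(r,\xi)=\frac{k-(m+k)r}{\xi}-c(\xi-m)-\gamma, \tag{19}
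$$
with equality exactly for the cycles of rate $\gamma$.

The function $\mathcal L$ is convex in $\xi$. The curve $\xi=\xi_0(r)$ consists of the steady states, so $\mathcal L<0$ on it by Theorem 1. It follows that, for fixed $r$ and on either side of this curve,
$$
\mathcal L/|\xi-\xi_0|\quad\text{increases with}\quad|\xi-\xi_0|. \tag{20}
$$

Between pulses, a trajectory can cross the curve only downwards. So a cycle alternates between finitely many ascending arcs, where $r$ increases and $\xi\le\xi_0$, and descending arcs, where $r$ decreases and $\xi\ge\xi_0$. We include the pulses as vertical segments, so that all arcs have their endpoints on the curve.

Choose an optimal cycle with the fewest arcs. Two arcs of the same kind cannot meet. If they did, the cycle would split into two cycles with fewer arcs, and both would be optimal by (19).

Suppose that there are at least two ascending arcs. Let $\alpha_1,\beta_1,\alpha_2,\beta_2,\dots$ be the successive minima and maxima of $r$, starting at the smallest minimum. Then $\alpha_1<\alpha_2<\beta_1$. Disjointness of the ascending arcs gives $\beta_2<\beta_1$. Disjointness of the descending arcs then gives $\alpha_3>\alpha_2$. By induction the $\alpha_j$ increase strictly, which contradicts periodicity.

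So the cycle has one arc of each kind, both over an interval $[\alpha,\beta]$. Consider the trajectory without fishing through $(\alpha,\xi_0(\alpha))$. Forward in time, $r$ increases to $k/(m+k)>\beta$. Backward in time, $x_m$ reaches zero linearly and $r$ increases to infinity. Cut both branches at $r=\beta$ and join them by one pulse.

Trajectories without fishing do not cross, and pulses increase $\xi$. Hence, for almost every $r$, each branch of the new cycle is at least as far from $\xi_0(r)$ as the corresponding old arc. Since $dt=|dr|/(r|\xi-\xi_0|)$, (20) shows that the integral in (19) has not decreased. The new cycle is therefore optimal, and it has a single pulse. ∎

## 6 Application to von Bertalanffy growth

Let $m$ be constant and $w(a)=(1-e^{-ka})^3$. Then (A) holds, and $b'/b=3k/(e^{ka}-1)-m$ changes sign exactly once. So Theorem 1 applies at every cost level, and Theorem 2 applies for small costs.

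For example, take $m=k=1$. Then $B(a)=(1-e^{-a})^4/4$, and $a_F\approx2.337$ solves $e^a=1+4a$. As $c\to0$, the optimal period tends to $a_F$, and the fraction of the stock that survives a pulse is asymptotic to $c/\psi(2a_F)\approx c/0.092$. The two optimal rates satisfy
$$
\gamma\to\gamma_0\approx0.0712,\qquad
\gamma_{\rm stat}\to\max_{u\ge0}\frac{6u}{(1+u)(2+u)(3+u)(4+u)}\approx0.0526 .
$$
In this limit pulse fishing earns about 35 per cent more than the best constant effort.

For the monomolecular law $w(a)=1-e^{-ka}$, Theorem 3 gives, at every cost level,
$$
\gamma=\max_{\theta>0,\ 0<q<1}\frac{(1-q)(h_m-h_{m+k})+c\log q}{\theta},\qquad
h_\lambda=\frac{1-e^{-\lambda\theta}}{\lambda(1-qe^{-\lambda\theta})}.
$$

## 7 Conclusions

In the non-selective Beverton–Holt fishery with costly effort, optimal policies consist of separated pulses. This holds for every growth law satisfying (A), every cost at which fishing is profitable, all long horizons and all sufficiently small discount rates. The static problem strictly underestimates the long-run profit.

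A periodic pulse policy attains the optimal long-run profit at all costs for the growth laws (4). For unimodal cohort values and small costs, the optimal periodic policy is unique up to translation, has one pulse per period, and is a turnpike.

We have not proved periodicity for cubic growth at large costs. There the kernel has two modes of the wrong sign, and the choice of reflection points in Section 5 removes only one. Stock-dependent recruitment and large discount rates are also not covered.
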